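\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{main}{Theorem \ref{BW}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pb}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\Tor}{\mathrm{Tor}_1^{\Z}}
\newcommand{\Ki}{K_3^{\mathrm{ind}}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\crr}{\mathrm{cr}}
\newcommand{\Ru}{R^\times}

\begin{document}

\title[A short proof of the Bloch--Wigner theorem]
{A short proof of the Bloch--Wigner theorem over rings with many units}
\author{Claude}
\date{Autonomous unpublished manuscript}

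\begin{abstract}
We give a short proof of the Bloch--Wigner exact sequence over commutative rings
with many units, due to Mirzaii and Mokari, and hence of Suslin's theorem over
infinite fields. The results of Suslin that relate the Bloch group to $\GL_2$ and
$\GL_3$ are proved here rather than quoted. The torsion term is determined by one
Chern class over a finite field, so no regulator and no rigidity theorem is needed.
\end{abstract}
\maketitle

\section*{Introduction}

Units of a commutative ring $R$ can be multiplied in its Quillen $K$-theory, and this
defines maps $K_n^M(R)\to K_n(R)$ out of the Milnor $K$-groups. If $R$ has many units,
for instance if it is semilocal with infinite residue fields, these maps are bijective
for $n\le 2$ \cite{vdK}. The first interesting cokernel is therefore
\[
\Ki(R):=\mathrm{coker}\big(K_3^M(R)\to K_3(R)\big).
\]
The Bloch--Wigner theorem compares it with the pre-Bloch group $\pb(R)$, which is
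defined by generators and the five-term relation.

The original theorem concerns the complex numbers \cite{Bloch,DS}. Suslin extended it to
infinite fields \cite{Suslin}, by an argument that passes through stable homotopy groups
and the $K$-theory of algebraically closed fields (see also \cite[VI.5]{Weibel}).
Hutchinson treated finite fields \cite{Hut}. Following \cite{Mir1}, Mirzaii and Mokari
\cite{MM} found a more direct route and obtained the following statement.

\begin{main}
For a commutative ring $R$ with many units there are exact sequences
\begin{gather*}
T_R\to \Ki(R)\to \pb(R)\to (\Ru\otimes\Ru)_\sigma\to K_2(R)\to 0,\\
0\to \Tor(\mu(R),\mu(R))_\sigma\to T_R\to
H_1(\Sigma_2,\mu_{2^\infty}(R)\otimes\mu_{2^\infty}(R))\to 0.
\end{gather*}
If $R$ is a domain, then $T_R\simeq\Tor(\mu(R),\mu(R))^\sim$ and $T_R\to\Ki(R)$ is
injective. On the subgroup $\Tor(\mu(R),\mu(R))\simeq H_3(\mu(R))$ this map is induced
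by $\xi\mapsto\diag(\xi,\xi^{-1})$.
\end{main}

Here $\Tor(\mu(R),\mu(R))^\sim$ is the nontrivial extension of $\Tor(\mu(R),\mu(R))$ by
$\Z/2$, except in characteristic $2$, where it is $\Tor(\mu(R),\mu(R))$ itself.

The proof in \cite{MM} takes over from \cite[Theorem~2.1, Proposition~3.1]{Suslin} two
exact sequences for $H_3(\GL_2)$ and $H_3(\GL_3)$. It identifies the extension $T_R$ with
explicit $4$-chains in the bar resolution, and proves injectivity with the
Cheeger--Chern--Simons class and the rigidity theorems of Suslin and Gabber. The later
extension to local rings with large finite residue field \cite{Mir2}, which we do not
consider, follows the same method.

We keep the outline of \cite{Suslin,MM}, which goes through monomial matrices, $\GL_2$
and $\GL_3$, and shorten its three laborious steps.

First, the key differential in the spectral sequence for $\GL_2$ is usually computed by
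writing down chains, as in \cite[\S2]{Suslin} and \cite[\S1]{Mir2}. We only need one
component of it, and this is read off from three one-line cochains (Lemma~\ref{d3}).

Second, the passage to $\GL_3$ is reduced to one chain map and the fact that five points
of the plane lie on a conic (Proposition~\ref{gl3}).

Third, a finite subgroup $Q$ of $\SL_2$ of invertible order has
$H_3(Q)\simeq\Z/|Q|$, and this group injects into $\Ki$, as one sees by specializing to a
finite field (Proposition~\ref{finite}). For a binary dihedral group $Q$, a comparison of
orders then gives both the structure of $T_R$ and the injectivity.

Several of the tools are borrowed. The spectral sequence is that of \cite{DS,Suslin}.
Our cochain $\gamma$ is a variant of the determinant formula in Goncharov's map from the
Grassmannian complex to the Bloch complex, and the projections and the conic come from the
same theory; see \cite{Gon} and \cite[\S4.2.3]{DGG}. The use of the Brauer lift is
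Quillen's \cite{Quillen}, and quaternion subgroups of $\SL_2$ of a finite field are used in
\cite{Hut}. Proposition~\ref{K3} is a form of \cite[Corollary~2.4]{MM}, and Lemma~\ref{TA}
follows \cite[\S4]{MM}; we prove both. The background results that we quote are listed in
Section~\ref{background}.

Rings are commutative with $1$, tensor products are over $\Z$, and $H_n(G)$ is integral
homology. We write $\mu(R)$ for the roots of unity, $\mu_{2^\infty}(R)$ for those of
$2$-power order, and $M_\sigma$ for the coinvariants of a module $M$ over
$\Sigma_2=\{1,\sigma\}$. When the ring is $R$ we often abbreviate $\GL_n(R)$ to $\GL_n$,
and likewise for other matrix groups.

\section{Background on $K$-groups and linear groups}\label{background}

A ring $R$ has \emph{many units} if any finitely many surjective linear forms $R^2\to R$
take unit values on a common vector. \emph{From now on $R$ denotes such a ring.}

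\begin{lem}\label{units}
For every $n\geq 2$, any finitely many surjective linear forms $R^n\to R$ take unit values
on a common vector.
\end{lem}
\begin{proof}
If $(a,b)$ is unimodular, choose $(x,y)$ with $x$ and $ax+by$ units; then $a+byx^{-1}$ is
a unit. Hence for a unimodular row $(a_1,\dots,a_{n-1},c)$, some element of
$a_1+(a_2,\dots,a_{n-1},c)$ is a unit, and so $(a_1+rc,a_2,\dots,a_{n-1})$ is unimodular
for some $r$. Now let $n\ge 3$ and write the forms as $g_i(v)+c_it$ with $v\in R^{n-1}$.
We have just seen that $g_i$ is congruent modulo $c_i$ to a surjective form. By induction
there is a $v$ making every row $(g_i(v),c_i)$ unimodular. Choose $(s,t)$ with all
$g_i(v)s+c_it$ units, and take $(sv,t)$.
\end{proof}

Let $T_n\subseteq \GL_n$ be the diagonal subgroup, $B_2\subseteq\GL_2$ the upper triangular
subgroup, and $\GM_2=T_2\rtimes\Sigma_2$ the monomial subgroup. For a unit $a$, let $a_i$ be
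the diagonal matrix with $a$ in place $i$ and $1$ elsewhere. Commuting elements
$g,\dots,h$ of a group define a Pontryagin product $g\wedge\dots\wedge h$ in its homology,
which is multilinear and alternating. We use the following known results.

\begin{enumerate}
\item[(A)] The inclusion $T_2\subseteq B_2$ is a homology isomorphism, with inverse induced
by the projection $B_2\to T_2$ \cite[\S1]{NS}, \cite[2.2.2]{Guin}.

\item[(B)] For $n=2,3$ we have $H_n(\GL_n)\simeq H_n(\GL)$. This group is generated by the
image of $H_n(\GL_{n-1})$ together with the classes $a_1\wedge b_2$ if $n=2$, and
$a_1\wedge b_2\wedge c_3$ if $n=3$ \cite[\S3]{NS}, \cite{Guin}.

\item[(C)] We have $K_1(R)=\Ru$, and the product identifies $K_2(R)$ with
$\Ru\otimes\Ru$ modulo the elements $a\otimes(1-a)$ \cite[Theorem~8.4]{vdK}.

\item[(D)] The Hurewicz map $h:K_3(R)\to H_3(\SL)$ is onto, with kernel
$\{-1\}\cdot K_2(R)$ \cite[Corollary~5.2]{Suslin}. This is Whitehead's exact sequence for the
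simply connected $H$-space $B\SL^+$, together with the fact that the Hopf map acts on
$K$-theory as $\{-1\}$.

\item[(E)] Let $k$ be a finite field and $\iota:\bar k^\times\to\C^\times$ an injective
homomorphism. The function on $\GL_m(k)$ that sums $\iota$ over the eigenvalues of a matrix
is the character of a virtual complex representation, the \emph{Brauer lift}
\cite[Theorem~1]{Green}. On a subgroup of order invertible in $k$ it is the character of a
true representation \cite[\S15.5]{Serre}.
\end{enumerate}

Recall also that a resolution $L_\bullet\to Y$ of $G$-modules, projective or not, gives a map
\begin{equation}\label{edge}
H_n(G,Y)\simeq H_n(G,L_\bullet)\to H_n((L_\bullet)_G),
\end{equation}
natural in the group and in the resolution \cite[Chapter~VII]{Brown}.

\section{Indecomposable $K_3$ and the Hurewicz map}

For any ring $S$, let $D(S)\subseteq H_3(\GL(S))$ be the subgroup generated by the image of
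$H_3(\GL_1(S))$ and all classes $a_i\wedge b_j\wedge c_k$. Permutation matrices act trivially
on $H_3(\GL(S))$, so such a class depends only on $a,b,c$ and on which indices coincide.
In particular $D(S)$ lies in the image of $H_3(T_3(S))$.

\begin{prp}\label{K3}
The Hurewicz map induces $\Ki(R)\simeq H_3(\GL)/D(R)$.
\end{prp}
\begin{proof}
Block sum makes $B\GL^+$ an $H$-space and gives an equivalence
$B\GL_1\times B\SL^+\simeq B\GL^+$. Since $H_1(\SL)=0$, the K\"unneth formula shows that
$H_2(\SL)$ is the kernel of $\det_*$ on $H_2(\GL)$, and that
\[
H_3(\GL)=H_3(\SL)\oplus D_0,\qquad D_0:=H_3(\GL_1)\oplus H_1(\GL_1)\cdot H_2(\SL).
\]
By (B) the classes $b_j\wedge c_k$ span $H_2(\GL)$, so $D_0\subseteq D(R)$.

Put $t=a_1\wedge b_2\wedge c_3$. As $\det_*$ kills $b_1\wedge c_1-b_1\wedge c_2$, multiplying
this class by $a_1$ gives $a_1\wedge b_2\wedge c_2\equiv t$ modulo $D_0$. Cyclic permutations
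of $a,b,c$ do not change $t$. Hence, modulo $D_0$,
\begin{equation}\label{toral}
a_i\wedge b_j\wedge c_k\equiv
\begin{cases}0&\text{if }i=j=k,\\ t&\text{otherwise.}\end{cases}
\end{equation}

Let $L_a,L_b,L_c$ be the flat line bundles on $(S^1)^3$ with holonomy $a,b,c$ around the first,
second and third circle respectively. By the construction of the product
\cite[Chapter~II]{Loday}, the pullback of $\{a,b,c\}$ along the collapse $(S^1)^3\to S^3$ is the
class $\zeta=(L_a-1)(L_b-1)(L_c-1)$. Thus in $[(S^1)^3,B\GL^+]$,
\[
\zeta+(L_aL_b\oplus L_aL_c\oplus L_bL_c\oplus 1)=L_aL_bL_c\oplus L_a\oplus L_b\oplus L_c.
\]
Evaluate both sides on the fundamental class. Since $\zeta$ vanishes on $H_1$ and $H_2$, the sum
on the left produces no cross terms, and we get
\[
h\{a,b,c\}=(a_1a_2)\wedge(b_1b_3)\wedge(c_1c_4)-(a_1a_2)\wedge(b_1b_3)\wedge(c_2c_3).
\]
Expanding and applying \eqref{toral}, we find $h\{a,b,c\}\equiv 7t-8t=-t$. So the map
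$K_3(R)\to H_3(\GL)/D_0\simeq H_3(\SL)$ carries the image of $K_3^M(R)$ onto $D(R)/D_0$. By (C)
and (D) this map is onto and its kernel lies in the image of $K_3^M(R)$.
\end{proof}

\section{The Bloch group and the homology of $\GL_2$ and $\GL_3$}

The group $\pb(R)$ has generators $[a]$, for $a,1-a\in\Ru$, and relations
\begin{equation}\label{five}
[a]-[b]+\Big[\frac ba\Big]-\Big[\frac{1-a^{-1}}{1-b^{-1}}\Big]+\Big[\frac{1-a}{1-b}\Big]=0
\qquad(a-b\in\Ru).
\end{equation}
Let $\sigma$ act on $\Ru\otimes\Ru$ by $a\otimes b\mapsto-b\otimes a$. The Bloch group $B(R)$ is
the kernel of
\[
\lambda:\pb(R)\to(\Ru\otimes\Ru)_\sigma,\qquad [a]\mapsto a\otimes(1-a).
\]

Let $V$ be a free $R$-module of rank $n\geq2$. A \emph{point} is a submodule spanned by a member of
a basis. A tuple of points is \emph{generic} if any $m\le n$ of its entries are spanned by $m$
distinct members of a basis. Let $C_p(V)$ be the free abelian group on the generic
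$(p+1)$-tuples, with the usual differential $\partial$. Given finitely many generic tuples,
Lemma~\ref{units} applied to forms $\det(-,v_2,\dots,v_n)$ gives a point that can be added to each
of them. So $C_\bullet(V)$ is a resolution of $\Z$.

For $n=2$, a generic quadruple with generators $v_0,\dots,v_3$ has the cross-ratio
\[
\crr=\frac{m_{03}\,m_{12}}{m_{02}\,m_{13}},\qquad m_{ij}=\det(v_i,v_j).
\]
Put $G=\GL_2$ and $C_\bullet=C_\bullet(R^2)$. Each $G$-orbit of generic quadruples contains exactly
one quadruple spanned by
\begin{equation}\label{std}
(1,0),\quad(0,1),\quad(-1,1),\quad(-1,a),
\end{equation}
and its cross-ratio is $a$. Adding $(-1,b)$ gives representatives for quintuples, whose boundaries
are the relations \eqref{five}. Also $\partial$ is zero on $(C_3)_G$, because $G$ is transitive on
generic triples. Thus $\crr$ identifies $H_3((C_\bullet)_G)$ with $\pb(R)$, and \eqref{edge} becomes
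a map
\[
\rho:H_3(G)\to\pb(R).
\]

Let $P_q=\Z[G^{q+1}]$ be the standard resolution, with differential $\delta$. The double complex
$(P_q\otimes C_p)_G$ gives a spectral sequence $E^1_{p,q}=H_q(G,C_p)\Rightarrow H_{p+q}(G)$. The
stabilizers of a point, a pair and a triple are $B_2$, $T_2$ and the group $Z$ of scalars. By
Shapiro's lemma and (A), row $q$ therefore begins
\[
H_q(T_2)\xleftarrow{\ \sigma-1\ }H_q(T_2)\longleftarrow H_q(Z),
\]
the right-hand map being induced by inclusion. Since $Z$ is the fixed subgroup of $\sigma$ in $T_2$,
we have $E^2_{1,1}=E^2_{2,1}=0$. This yields the exact sequence
\begin{equation}\label{ss}
H_3(G,C_{\le1})\to H_3(G)\xrightarrow{\ \rho\ }\pb(R)\xrightarrow{\ d^3\ }H_2(T_2)_\sigma\to H_2(G).
\end{equation}
Here $H_2(T_2)_\sigma=\bigwedge^2\Ru\oplus(\Ru\otimes\Ru)_\sigma$, where $a\wedge b$ corresponds to
$a_1\wedge b_1$ and $a\otimes b$ to $a_1\wedge b_2$.

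\begin{lem}\label{d3}
The component of $d^3$ in $(\Ru\otimes\Ru)_\sigma$ is $\pm\lambda$.
\end{lem}
\begin{proof}
A \emph{frame} $f$ consists of a unit multiple $\omega$ of the form $\det$ on $R^2$ and a generator
$v_x$ of every point $x$. The group $G$ acts on frames by transport of structure. For a generic pair
put $m_{xy}=\omega(v_x,v_y)$. Given a second frame $f'$, define units $r_x,t_x$ by
\[
v'_x=r_xv_x,\qquad \omega(v_x,-)=t_x\,\omega'(v'_x,-).
\]
We now write $\Ru$ additively. The definitions and the antisymmetry of $\omega$ give
\begin{equation}\label{change}
m'_{xy}-m_{xy}=r_y-t_x=r_x-t_y.
\end{equation}
If $r',t'$ belong to the pair $(f',f'')$, then $r+r'$, $t+t'$ belong to $(f,f'')$. Define
$G$-invariant functions with values in $(\Ru\otimes\Ru)_\sigma$ by
\begin{align*}
\alpha(f,f',f'';x)&=r_x\otimes t'_x,\\
\beta(f,f';x,y)&=(m_{xy}-t_x)\otimes(t_y-t_x),\\
\gamma(f;x,y,z)&=(m_{yz}-m_{xz})\otimes(m_{xy}-m_{xz}).
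\end{align*}
Let $\delta$ be the alternating sum over omitted frames and $\partial$ the one over omitted points.
We claim that
\begin{equation}\label{ids}
\alpha\delta=0,\qquad\alpha\partial=\beta\delta,\qquad\beta\partial=\gamma\delta,\qquad
\gamma\partial=-\lambda[\crr].
\end{equation}

The first identity holds because $\alpha$ is a cup product of two $1$-cocycles. For the second, put
$u=t_y-t_x=r_x-r_y$. By \eqref{change},
\begin{align*}
\beta\delta&=(m'_{xy}-t'_x)\otimes u'-(m_{xy}-t_x-t'_x)\otimes(u+u')+(m_{xy}-t_x)\otimes u\\
&=r_y\otimes u'-u\otimes t'_x=r_y\otimes t'_y-r_x\otimes t'_x=\alpha\partial.
\end{align*}
For the third, put also $w=t_z-t_y$, and write $\gamma=k\otimes l$ for the two factors above. By
\eqref{change}, $k'=k-u$ and $l'=l+w$. Hence
\begin{align*}
\beta\partial&=(m_{yz}-t_y)\otimes w-(m_{xz}-t_x)\otimes(u+w)+(m_{xy}-t_x)\otimes u\\
&=(k-u)\otimes w+l\otimes u=(k-u)\otimes(l+w)-k\otimes l=\gamma\delta.
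\end{align*}
It follows that $\gamma\partial\delta=\beta\partial\partial=0$, that is, $\gamma\partial$ does not depend
on the frame. So we may compute it with $\omega=\det$ and the vectors \eqref{std}. Returning to
multiplicative notation, we have $m_{03}=a$, $m_{23}=1-a$, and $m_{ij}=1$ for the other pairs $i<j$.
Only the faces $013$ and $023$ contribute, and
\[
\gamma\partial=a^{-1}\otimes a^{-1}-\frac{1-a}{a}\otimes a^{-1}=(1-a)\otimes a=-\lambda[a].
\]
This proves \eqref{ids}.

Fix a frame $f_0$. Substituting $gf_0$ for $g\in G$ turns $\alpha,\beta,\gamma$ into cochains on our
double complex. At the point $Re_1$, the restriction of $\alpha$ to $T_2$ is the cocycle
$[g|g']\mapsto g_{11}\otimes g'_{22}$. It kills $a_1\wedge b_1$ and sends $a_1\wedge b_2$ to
$a\otimes b$, so it induces the projection of $H_2(T_2)_\sigma$ on its second summand.

Finally, represent $\xi\in\pb(R)$ by $y_3$, where the chains $y_p\in(P_{3-p}\otimes C_p)_G$ satisfy
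$\partial y_3=\delta y_2$ and $\partial y_2=\delta y_1$. Then $\pm\partial y_1$ represents $d^3\xi$, and
\[
\alpha(\partial y_1)=\beta(\delta y_1)=\beta(\partial y_2)=\gamma(\delta y_2)=\gamma(\partial y_3)
=-\lambda(\xi).\qedhere
\]
\end{proof}

\begin{prp}\label{gl2}
The sequence $H_3(\GM_2)\to H_3(\GL_2)\xrightarrow{\rho}B(R)\to0$ is exact. The image of
$H_3(\Sigma_2)$ in $H_3(\GL_2)$ lies in that of $H_3(\GL_1)$.
\end{prp}
\begin{proof}
The determinant shows that the summand $\bigwedge^2\Ru$ injects into $H_2(G)$. By \eqref{ss} it meets
the image of $d^3$ trivially. So Lemma~\ref{d3} gives $\mathrm{im}\,\rho=\ker d^3=B(R)$.

In the basis $(e_2,e_1+e_2)$ the matrix $\sigma$ is lower triangular with diagonal $(-1,1)$, and in
the reversed basis it is upper triangular. By (A), $\sigma$ and $\diag(-1,1)$ therefore induce the
same map $H_3(\Z/2)\to H_3(G)$. This is the second assertion.

Let $W_\bullet$ be the periodic resolution of $\Z$ over $\Sigma_2$, with $W_p=\Z[\Sigma_2]$, viewed as
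a complex of $\GM_2$-modules. Its truncation $W_{\le1}$ is the subcomplex of $C_{\le1}$ supported on
the two coordinate axes. By Shapiro's lemma and (A), $H_*(\GM_2,W_p)\to H_*(G,C_p)$ is bijective for
$p=0,1$. Hence
\[
H_3(\GM_2,W_{\le1})\simeq H_3(G,C_{\le1}),
\]
and by \eqref{ss} the image of this group in $H_3(G)$ is $\ker\rho$. The spectral sequence of
$W_\bullet$ is the Hochschild--Serre spectral sequence of the split extension $T_2\rtimes\Sigma_2$.
Its term $E^2_{2,1}=H_2(\Sigma_2,T_2)$ vanishes, as $T_2$ is an induced module. So $H_3(\GM_2)$ is the
sum of $H_3(\Sigma_2)$ and the image of $H_3(\GM_2,W_{\le1})$. The latter contains the image of
$H_3(T_2)$. By the second assertion, $H_3(\Sigma_2)$ thus contributes nothing further in $H_3(G)$.
\end{proof}

For a generic tuple $(x_0,\dots,x_p)$ in $R^3$, let $(x_i\,|\,x_0,\dots,\hat x_i,\dots,x_p)$ be the
generic tuple in $R^3/x_i$ formed by the images of the other points.

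\begin{lem}\label{conic}
For a generic quintuple in $R^3$ we have, in $\pb(R)$,
\[
\sum_{i=0}^4(-1)^i\big[\crr(x_i\,|\,x_0,\dots,\hat x_i,\dots,x_4)\big]=0.
\]
\end{lem}
\begin{proof}
We may assume that $x_0,x_1,x_2$ are the axes and that $x_3,x_4$ are spanned by $(1,1,1)$ and
$(s_0^{-1},s_1^{-1},s_2^{-1})$. Then the $s_i$ and their differences are units, so the vectors
\[
(y_0,\dots,y_4)=\big((s_0,1),\ (s_1,1),\ (s_2,1),\ (1,0),\ (0,1)\big)
\]
span a generic quintuple in $R^2$. Put $\ell_i(u,v)=u-s_iv$ and
$\nu=(\ell_1\ell_2,\ell_0\ell_2,\ell_0\ell_1)$. Then $\nu(y_i)$ spans $x_i$ for every $i$. Since $\nu$
is linear in $u^2,uv,v^2$, Vandermonde's formula gives
\[
\det(\nu(y_i),\nu(y_j),\nu(y_k))=c\,\det(y_i,y_j)\det(y_i,y_k)\det(y_j,y_k)
\]
with a constant unit $c$. For fixed $i$ these determinants compute cross-ratios in $R^3/x_i$, and
the factors involving $c$ or $y_i$ cancel. So the $i$-th cross-ratio in the statement is that of
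$(y_0,\dots,\hat y_i,\dots,y_4)$, and the sum is a five-term relation.
\end{proof}

\begin{prp}\label{gl3}
The map $\rho$ factors through a map $\bar\rho:H_3(\GL)\to\pb(R)$ that vanishes on $D(R)$.
\end{prp}
\begin{proof}
Let $\Pi\subseteq\GL_3$ be the stabilizer of $Re_3$ and $\pi:\Pi\to\GL_2$ its action on $R^3/Re_3$.
Let $I$ be the kernel of $C_0(R^3)\to\Z$. By Shapiro's lemma we have the exact sequence
\[
H_3(\GL_3,I)\to H_3(\GL_3,C_0(R^3))=H_3(\Pi)\to H_3(\GL_3).
\]
The last map is onto by (B), because $\Pi$ contains $\GL_2$ and $T_3$.

The module $I$ is resolved by $C_{\bullet+1}(R^3)$, and $C_0(R^3)$ is resolved by
$L_\bullet=\bigoplus_xC_\bullet(R^3/x)$, the sum being over all points. The map
$\rho\pi_*:H_3(\Pi)\to\pb(R)$ is \eqref{edge} for $L_\bullet$ followed by the cross-ratio. Define
$\theta:C_{p+1}(R^3)\to L_p$ by
\[
\theta(x_0,\dots,x_{p+1})=(-1)^{p+1}\sum_i(-1)^i(x_i\,|\,x_0,\dots,\hat x_i,\dots,x_{p+1}).
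\]
This is an equivariant chain map: projecting from $x_i$ and omitting $x_j$ give opposite signs in the
two orders, and the factor $(-1)^{p+1}$ compensates. It lifts the inclusion $I\subseteq C_0(R^3)$,
because $\theta(x_0,x_1)$ maps to $x_1-x_0$. By Lemma~\ref{conic}, the cross-ratio vanishes on the
image of $\theta$ in degree $3$. So $\rho\pi_*$ kills the image of $H_3(\GL_3,I)$ and descends to
$H_3(\GL_3)=H_3(\GL)$.

The resulting map $\bar\rho$ restricts to $\rho$ on $H_3(\GL_2)$. It kills $H_3(T_3)$, and hence
$D(R)$, since $\pi(T_3)=T_2$ and $\rho$ kills $H_3(T_2)$.
\end{proof}

\section{Third homology of monomial groups and finite groups}

For an abelian group $A$ put $N(A)=A^2\rtimes\Sigma_2$, so that $N(\Ru)=\GM_2$. The K\"unneth subgroup
$M(A)=\bigoplus_iH_i(A)\otimes H_{3-i}(A)$ of $H_3(A^2)$ has quotient $\Tor(A,A)$, on which $\sigma$
therefore acts. Define
\[
T(A):=H_3(N(A))\big/\big(\mathrm{im}\,M(A)+H_3(\Sigma_2)\big),\qquad T_R:=T(\Ru).
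\]
Since $H_3(\Sigma_2)$ splits off from $H_3(\GM_2)$, this is the group $T_R$ of \cite[\S4]{MM}.

\begin{lem}\label{TA}
Let $A'$ be the $2$-primary torsion subgroup of $A$. There is a natural exact sequence
\[
0\to\Tor(A,A)_\sigma\to T(A)\to H_1(\Sigma_2,A'\otimes A')\to0.
\]
In particular $T(A)\simeq T(A_{\mathrm{tors}})$. If $A$ is cyclic of order $n$, the right-hand term has
order $\gcd(n,2)$ and $|T(A)|\le n\gcd(n,2)$.
\end{lem}
\begin{proof}
Consider $E^2_{p,q}=H_p(\Sigma_2,H_q(A^2))\Rightarrow H_{p+q}(N(A))$. Discarding induced summands,
for $p>0$ we get $E^2_{p,1}=0$ and $E^2_{p,2}=H_p(\Sigma_2,A\otimes A)$, where
$\sigma(a\otimes b)=-b\otimes a$.

If $A$ is cyclic, then $\sigma=-1$ on $A\otimes A\simeq A$, so $E^2_{1,2}$ is the kernel and $E^2_{2,2}$
the cokernel of multiplication by $2$ on $A$. Both functors respect direct sums, since the mixed
terms of $A\otimes A$ form an induced module, and both respect directed unions. Hence for every $A$ we
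have $E^2_{1,2}\simeq H_1(\Sigma_2,A'\otimes A')$, and $E^2_{2,2}$ is generated by classes coming from
homomorphisms $\Z\to A$. As $H_3(\Z^2)=0$, naturality shows that $d^2:E^2_{2,2}\to E^2_{0,3}$ is zero.

The bottom row splits off, so no other differential affects total degree $3$. We obtain the exact
sequence
\[
0\to H_3(A^2)_\sigma\to H_3(N(A))/H_3(\Sigma_2)\to H_1(\Sigma_2,A'\otimes A')\to0,
\]
and it remains to divide by the image of $M(A)$. The last assertions follow, since $\Tor(A,A)$ depends
only on $A_{\mathrm{tors}}$ and has order $n$ for $A=\Z/n$.
\end{proof}

\begin{prp}\label{finite}
Let $F$ be a field and $Q\subseteq\SL_2(F)$ a finite subgroup whose order is invertible in $F$. Then
$H_3(Q)$ is cyclic of order $|Q|$ and injects into $H_3(\GL(F))/D(F)$.
\end{prp}
\begin{proof}
Suppose first that $F=k$ is finite. The second Chern class of the Brauer lift (E) lies in
\[
H^4(\GL_m(k),\Z)=\mathrm{Hom}(H_3(\GL_m(k)),\Q/\Z).
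\]
These classes are compatible as $m$ grows, so they define $c:H_3(\GL(k))\to\Q/\Z$. On diagonal matrices
$c=\sum_{i<j}x_ix_j$, where $x_i$ is the first Chern class of the $i$-th coordinate character. So $c$
vanishes on $H_3(\GL_1(k))$. Each $x_ix_j$ is pulled back from $k^\times\times k^\times$, a group with
two generators, in which all triple wedge products vanish. Hence $c(D(k))=0$.

On $Q$ the lift for $m=2$ is a true representation, which we may take to be unitary. An element
$g\neq1$ of $Q$ is semisimple of determinant $1$, so it does not have $1$ as an eigenvalue. Thus $Q$
acts freely on $S^3\subset\C^2$, and $c$ is the Euler class of this action. In the Gysin sequence
\[
H^3(S^3/Q,\Z)\to H^0(Q,\Z)\xrightarrow{\ c\ }H^4(Q,\Z)\to0
\]
the first map is multiplication by $|Q|$, the degree of $S^3\to S^3/Q$. So $H^4(Q,\Z)$ is cyclic of order
$|Q|$ with generator $c$. Dually, $H_3(Q)$ is cyclic of order $|Q|$ and $c$ is injective on it.

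Now let $F$ be arbitrary, and suppose that $z\in H_3(Q)$ maps into $D(F)$. Homology commutes with directed
unions, so there is a finitely generated subring $S\subseteq F$ such that $Q\subseteq\SL_2(S)$ and $z$ maps
into $D(S)$. Enlarge $S$ by inverting $|Q|$ and a nonzero entry of $g-1$ for each $g\ne1$ in $Q$. The
quotient $k$ of $S$ by a maximal ideal is a finite field, by the Nullstellensatz. The group $Q$ embeds in
$\SL_2(k)$, its order is invertible in $k$, and $z$ maps into $D(k)$. By the first case $z=0$ and
$H_3(Q)\simeq\Z/|Q|$.
\end{proof}

\section{The exact sequence of Bloch and Wigner}

\begin{thm}\label{BW}
For a ring $R$ with many units there are exact sequences
\begin{gather*}
T_R\to \Ki(R)\to \pb(R)\xrightarrow{\ \lambda\ } (\Ru\otimes\Ru)_\sigma\to K_2(R)\to 0,\\
0\to \Tor(\mu(R),\mu(R))_\sigma\to T_R\to
H_1(\Sigma_2,\mu_{2^\infty}(R)\otimes\mu_{2^\infty}(R))\to 0.
\end{gather*}
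If $R$ is a domain, then $T_R\simeq\Tor(\mu(R),\mu(R))^\sim$ and the sequence
\[
0\to\Tor(\mu(R),\mu(R))^\sim\to\Ki(R)\to B(R)\to0
\]
is exact. On the subgroup $\Tor(\mu(R),\mu(R))\simeq H_3(\mu(R))$ the first map is induced by
$\xi\mapsto\diag(\xi,\xi^{-1})$.
\end{thm}
\begin{proof}
Identify $\Ki(R)$ with $H_3(\GL)/D(R)$ by Proposition~\ref{K3}. By (B), the map $H_3(\GL_2)\to\Ki(R)$ is
onto. By Proposition~\ref{gl3}, $\rho$ factors through it. Proposition~\ref{gl2} therefore gives the exact
sequence
\[
H_3(\GM_2)\to\Ki(R)\to B(R)\to0.
\]
The first map kills $M(\Ru)$ by the definition of $D(R)$, and it kills $H_3(\Sigma_2)$ by
Proposition~\ref{gl2}. So it factors through $T_R$. The cokernel of $\lambda$ is $K_2(R)$, by (C) and the
anticommutativity of symbols. The second exact sequence is Lemma~\ref{TA}.

Let $R$ be a domain with fraction field $F$. Then $\mu=\mu(R)$ is a directed union of cyclic groups $\mu_n$
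of order $n$ invertible in $F$. We take $n$ even, unless $F$ has characteristic $2$, in which case $n$ is
odd. Let $Q_n\subseteq N(\mu_n)\cap\SL_2(R)$ be generated by the matrices $\diag(\xi,\xi^{-1})$ with
$\xi\in\mu_n$, together with $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ if $n$ is even.
It has order $n\gcd(n,2)$. By Proposition~\ref{finite}, the composite
\[
H_3(Q_n)\to T(\mu_n)\to\Ki(R)\to H_3(\GL(F))/D(F)
\]
is injective, and its source is cyclic of order $n\gcd(n,2)$. By Lemma~\ref{TA}, $T(\mu_n)$ is no larger.
Hence the first arrow is bijective and the second is injective.

The same count shows that $\Tor(\mu_n,\mu_n)_\sigma$ has order $n$, so it equals $\Tor(\mu_n,\mu_n)$. The
map $\xi\mapsto\diag(\xi,\xi^{-1})$ sends $H_3(\mu_n)$ into this subgroup of $T(\mu_n)$. It does so
injectively, by Proposition~\ref{finite}, and hence bijectively.

Now pass to the limit over $n$. The group $T_R=T(\mu)$ injects into $\Ki(R)$, and it is the union of the
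cyclic groups $T(\mu_n)$. It contains $\Tor(\mu,\mu)\simeq H_3(\mu)$, embedded as stated. In
characteristic $2$ this subgroup is all of $T_R$. Otherwise $\Tor(\mu_n,\mu_n)=2T(\mu_n)$ for every $n$,
so we have the exact sequence
\[
0\to\Z/2\to T_R\xrightarrow{\ 2\ }\Tor(\mu,\mu)\to0.
\]
It does not split, because $T_R$ and $\Tor(\mu,\mu)$ each have exactly one element of order $2$. Thus
$T_R\simeq\Tor(\mu,\mu)^\sim$.
\end{proof}

\begin{rem}
(i) Our isomorphism $H_3(\mu)\simeq\Tor(\mu,\mu)$ is the negative of the one defined by the diagonal
$\mu\to\mu\times\mu$. To use the latter, change the sign of $T_R\to\Ki(R)$.

(ii) The second half of the proof only uses a homomorphism from $R$ to a field that is injective on
$\mu(R)$. This weaker hypothesis appears, for local rings, in \cite{Mir2}.

(iii) Some hypothesis is needed, although \cite[Remark~5.2(iii)]{MM} suggests that $T_R\to\Ki(R)$ is always
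injective. Take $R=\C\times\C$ and the subgroup of $T_2(R)$ formed by the matrices
$\diag((\xi,1),(1,\xi'))$ with $\xi,\xi'\in\mu(\C)$. Its third homology maps onto a summand
$\Tor(\mu(\C),\mu(\C))\neq0$ of $\Tor(\mu(R),\mu(R))_\sigma\subseteq T_R$. Both projections $R\to\C$ carry
the subgroup into a conjugate of $\GL_1(\C)$, so this summand dies in $\Ki(R)=\Ki(\C)^2$.
\end{rem}

\end{document}
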